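\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\title[Holomorphic connections on Calabi--Yau manifolds]
{A Wronskian proof that holomorphic connections on simply connected
Calabi--Yau manifolds are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas and Dumitrescu proved that a holomorphic vector bundle with a
holomorphic connection on a compact simply connected K\"ahler manifold with
$c_1=0$ is trivial, and so is the connection. We give a short proof that uses
neither stability nor the theorems of Uhlenbeck--Yau, Bando--Siu and Simpson.
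The point is that a Wronskian of the covariant derivatives of the curvature is
a holomorphic tensor on the manifold, and is therefore parallel for a
Ricci-flat metric.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem.

\begin{theorem}[{Biswas--Dumitrescu \cite[Theorem 6.2]{BD1}}]\label{main}
Let $X$ be a compact simply connected K\"ahler manifold with $c_1(X)=0$ in
$H^2(X,\mathbb R)$. Let $E$ be a holomorphic vector bundle on $X$ with a
holomorphic connection $D$. Then $E$ is holomorphically trivial and $D$ is the
trivial connection.
\end{theorem}

\subsection*{Previous proofs}
The proofs known to us all begin in the same way. By Yau's theorem \cite{Ya},
$X$ has a Ricci-flat metric, so its tangent bundle is polystable. It follows
that $E$ is semistable (Biswas \cite{Bi}). Moreover, the real Chern classes of
$E$ vanish (Atiyah \cite{At}). For projective $X$, Simpson's correspondence
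\cite{Si} then gives a flat connection on $E$; see Biswas--McKay
\cite[Lemma 2.2]{BM}. For K\"ahler $X$ there are three ways to continue.

\begin{enumerate}
\item The original proof \cite{BD1} uses the Bogomolov inequality for
semistable sheaves, the Bando--Siu theorem on reflexive sheaves \cite{BS},
Simpson's correspondence, and Beauville's theorem on split tangent bundles
\cite{Be}.

\item The later proof of Biswas and Dumitrescu \cite{BD2} dispenses with
Beauville's theorem, and produces a flat connection even when $X$ is not simply
connected. It uses the Bogomolov inequality, the Bando--Siu theorem, and a
theorem of Biswas and G\'omez on the existence of flat connections.

\item The shortest route is to quote Nie and Zhang \cite[Theorem 1.1]{NZ} (see
also \cite{LNZ}): a semistable bundle with vanishing first and second Chern
numbers is an iterated extension of Hermitian flat bundles. The work then lies
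in that theorem, which is proved with the Hermitian--Yang--Mills flow and
small-energy regularity.
\end{enumerate}

Thus each route needs, in addition to Yau's theorem, a second nonlinear
existence theorem for metrics on bundles or sheaves, of Uhlenbeck--Yau type
\cite{UY}.

\subsection*{What is new}
We remove this second input altogether, and with it stability, reflexive
sheaves and Higgs bundles. We keep Yau's metric on $X$. Beyond that we use only
the Bochner formula, the Hodge decomposition and Chern--Weil theory. The new
step is Proposition \ref{key}. Its proof applies the Bochner principle to a
single tensor, a Wronskian. This shows at once that a natural filtration
consists of subbundles and that its quotients inherit the Levi-Civita
connection. So there are no singularities to remove and no bundle metrics to
construct.

The other ideas are known. Filtering by successive covariant derivatives
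appears in \cite[\S3]{BD2}, where it is combined with stability. A Wronskian of
least order is the classical device from the theory of Weierstrass points.
Step 1 below is a form of the standard fact that a subsheaf preserved by a
connection is a subbundle. Step 4 is the equality case of the
Kobayashi--L\"ubke inequality \cite[Ch.~IV]{Ko}; for the tangent bundle,
compare \cite{IKO}.

\section{Standard facts}

Let $X$ be as in Theorem \ref{main}, of dimension $n$. There is no such curve,
and a point is a trivial case, so assume $n\ge2$. We identify holomorphic
bundles with their sheaves of sections. We also view a holomorphic connection
$D$ as the smooth connection $D+\bar\partial$. Its curvature is holomorphic, of
type $(2,0)$.

By Yau's theorem, $X$ has a Ricci-flat K\"ahler form $\omega$. Let $T$ be the
holomorphic tangent bundle, and let $\nabla$ be the Levi-Civita connection on
the tensor powers of $T$ and $T^*$. It is unitary, and its $(0,1)$-part is
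$\bar\partial$. Its curvature $R$ has type $(1,1)$, and Ricci-flatness says
that the trace $\Lambda R$ with respect to $\omega$ is zero.

\medskip\noindent
\textbf{(A)} \emph{Every holomorphic section $w$ of $(T^*)^{\otimes q}$ is
$\nabla$-parallel.}

This is the Bochner principle \cite[Ch.~III, \S1]{Ko}. To prove it, integrate
the identity
\[
i\Lambda\partial\bar\partial|w|^2=|\nabla w|^2-\langle (i\Lambda R)w,w\rangle .
\]

\medskip\noindent
\textbf{(B)} \emph{A holomorphic bundle with a flat connection whose
$(0,1)$-part is $\bar\partial$ is holomorphically trivial. An extension of
trivial holomorphic bundles is trivial. The only holomorphic connection on a
trivial bundle is the trivial one.}

The first statement holds because $\pi_1(X)=1$ and parallel sections are
holomorphic. The other two hold because $b_1(X)=0$, which gives $H^1(X,\cO)=0$
and $H^0(X,\Omega^1)=0$ by the Hodge decomposition.

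\medskip\noindent
\textbf{(C)} \emph{A holomorphic connection on a line bundle is flat. Hence the
line bundle is trivial.}

Indeed, its curvature is a holomorphic $2$-form. It is cohomologous to the
curvature of any Hermitian metric on the bundle, which has type $(1,1)$. So it
is zero by the Hodge decomposition.

\medskip\noindent
\textbf{(D)} \emph{For a connection with curvature $\Theta$ on a smooth complex
vector bundle, the number
\[
\int_X\tr(\Theta\wedge\Theta)\wedge\omega^{n-2}
\]
depends only on the bundle. It is zero if $\Theta$ has type $(2,0)$. It equals
$c_n\|\Theta\|_{L^2}^2$, with $c_n>0$, if the connection is unitary and
$\Theta$ has type $(1,1)$ with $\Lambda\Theta=0$.}

The first statement is Chern--Weil theory, and the second holds by type. For
the third, in a unitary frame we have
$\tr(\Theta\wedge\Theta)=-\sum_{a,b}\Theta_{ab}\wedge\overline{\Theta_{ab}}$.
Now use the pointwise identity
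$-\alpha\wedge\bar\alpha\wedge\omega^{n-2}=c_n|\alpha|^2\,d\mathrm{vol}$, valid
for $(1,1)$-forms $\alpha$ with $\Lambda\alpha=0$.

\section{The proof}

\begin{proposition}\label{key}
Let $W$ be a holomorphic vector bundle on $X$ with a holomorphic connection
$D$, and let $f\colon T^{\otimes p}\to W$ be a holomorphic bundle map. Then $f$
takes values in a $D$-invariant subbundle $V\subset W$ that is holomorphically
trivial.
\end{proposition}

\begin{proof}
Assume $f\neq0$. A \emph{word of length $k\ge 0$} is a local section of $W$ of
the form
\[
D_{v_1}\cdots D_{v_k}\bigl(f(v_{k+1}\otimes\dots\otimes v_{k+p})\bigr),
\]
where the $v_j$ are local holomorphic vector fields. Let $V_k\subset W$ be the
subsheaf generated over $\cO$ by the words of length at most $k$. Put
$V_{-1}=0$ and $Q_k=V_k/V_{k-1}$. By the Leibniz rule, a word of length $k$ is
$\cO$-linear in each $v_j$ modulo $V_{k-1}$. So forming words defines
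surjective $\cO$-linear maps
\[
\pi_k\colon T^{\otimes(k+p)}\longrightarrow Q_k .
\]

\smallskip\noindent
\emph{Step 1: the words span a subbundle.}
Let $V(x)\subset W_x$ be the span of the values of all words at $x$. On a
coordinate ball $U$, induction on length shows that it suffices to use words in
the coordinate fields $\partial_j$. These are defined on all of $U$. Suppose
that $r$ of them are independent at some point of $U$. Their wedge product is
then a holomorphic section of $\bigwedge^rW$ that vanishes to finite order at
any given $y\in U$. A positive order of vanishing is lowered by applying a
suitable $D_{\partial_j}$. So some iterated covariant derivative of this wedge
product is nonzero at $y$. That derivative is a sum of wedge products of $r$
words, and hence $\dim V(y)\ge r$.

Thus $\dim V(x)$ is constant; from now on call it $r$. The spaces $V(x)$ form a
holomorphic subbundle $V$ with local frames consisting of words. It is
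$D$-invariant and contains the image of $f$. By (C) we may fix an
identification $\bigwedge^rV=\cO$.

\smallskip\noindent
\emph{Step 2: the Wronskian.}
Consider all $r$-tuples of words, on all open subsets of $X$, whose wedge
product is not identically zero. Choose one whose lengths $k_1,\dots,k_r$ have
the \emph{least possible sum}. By minimality, the wedge product
$V_{k_1}\times\dots\times V_{k_r}\to\bigwedge^rV=\cO$ vanishes whenever, for
some $i$, the $i$th argument lies in $V_{k_i-1}$. It therefore descends to
$Q_{k_1}\times\dots\times Q_{k_r}$, and
\[
w(t_1,\dots,t_r)=\pi_{k_1}(t_1)\wedge\dots\wedge\pi_{k_r}(t_r),
\qquad t_i\in T^{\otimes(k_i+p)},
\]
defines a nonzero holomorphic section $w$ of a tensor power of $T^*$ on all of
$X$. By (A), $w$ is parallel. In particular it vanishes nowhere.

\smallskip\noindent
\emph{Step 3: each $Q_k$ is a vector bundle to which $\nabla$ descends.}
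Since $w$ vanishes nowhere, near every point $x$ there are words
$s_1,\dots,s_r$ of lengths $k_1,\dots,k_r$ that form a frame of $V$. By
Cramer's rule, the coefficient of $s_i$ in a section $s$ of $V$ is
\begin{equation}\label{cramer}
\frac{s_1\wedge\dots\wedge s_{i-1}\wedge s\wedge s_{i+1}\wedge\dots\wedge s_r}
{s_1\wedge\dots\wedge s_r}.
\end{equation}
If $s$ is a word of length less than $k_i$, this is zero by minimality. So
$V_k$ is the subbundle with frame $\{s_i:k_i\le k\}$, and $Q_k$ is a vector
bundle with frame $\{s_i:k_i=k\}$. For $t\in T_x^{\otimes(k+p)}$ we then have
\[
\pi_k(t)=0\iff
w(\,\cdot\,,\dots,\underset{i\text{th}}{t},\dots,\,\cdot\,)=0
\ \text{ for every $i$ with $k_i=k$}.
\]
Here $\Rightarrow$ follows from the definition of $w$, and $\Leftarrow$ follows
from \eqref{cramer}. As $w$ is parallel, the condition on the right is
preserved by parallel transport. Hence $\ker\pi_k$ is $\nabla$-invariant, and
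$\nabla$ descends to a connection on $Q_k$ with $(0,1)$-part $\bar\partial$.
Under the identification $Q_k\cong(\ker\pi_k)^\perp$, this connection is the
restriction of $\nabla$. So it is unitary, and its curvature $R_k$ has type
$(1,1)$ with $\Lambda R_k=0$.

\smallskip\noindent
\emph{Step 4: $V$ is trivial.}
As a smooth bundle, $V$ is the finite direct sum $\bigoplus_kQ_k$. Apply (D) to
the direct sum of the connections of Step 3, and to $D|_V$, whose curvature has
type $(2,0)$. This gives
\[
\sum_k\|R_k\|_{L^2}^2=0 .
\]
So every $Q_k$ is flat. By (B), every $Q_k$ is holomorphically trivial, and so
is their iterated extension $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B) it suffices to show that $E$ is trivial. We use induction on the rank.
If $E$ has a nonzero proper $D$-invariant holomorphic subbundle $E'$, then $E'$
and $E/E'$ are trivial by induction, and $E$ is trivial by (B).

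Otherwise every $D$-parallel endomorphism of $E$ is scalar, because its
eigenspaces form $D$-invariant holomorphic subbundles. Apply Proposition
\ref{key} to $W=\End E$, with the induced connection, and to the curvature
$F\colon T^{\otimes2}\to\End E$ of $D$. The resulting subbundle $V$ is trivial
and $D$-invariant, so by (B) it is spanned by parallel sections. These are
scalar, so $F$ takes values in the scalar endomorphisms. But $\tr F$ is the
curvature of the induced connection on $\det E$, which is zero by (C). Hence
$F=0$, and $E$ is trivial by (B).
\end{proof}

\section{Complements}

\begin{remark}
The same proof works on every compact simply connected K\"ahler manifold
$(X,\omega)$ with $\mathrm{Ric}(\omega)\ge0$. We may assume $n\ge2$, since
holomorphic connections on curves are flat. Facts (B)--(D) do not involve the
Ricci curvature. Fact (A) still holds, because $i\Lambda R\le0$ on
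$(T^*)^{\otimes q}$. Step 3 now gives only $i\Lambda R_k\ge0$. However,
$\sum_k\int_X\tr(iR_k)\wedge\omega^{n-1}=0$, as one sees by computing $c_1(V)$
with the connection $D|_V$. So $\Lambda R_k=0$ for all $k$, and the rest is
unchanged.
\end{remark}

For completeness we recall how the application in \cite{BD1} follows; this
deduction is due to Biswas and Dumitrescu. Let $G$ be a connected complex Lie
group with Lie algebra $\mathfrak g$, and let $H$ be a closed complex subgroup.
A \emph{branched holomorphic Cartan geometry} of type $G/H$ is a holomorphic
principal $H$-bundle $P$ with an equivariant holomorphic $1$-form
$TP\to\mathfrak g$ that restricts to the Maurer--Cartan form on the fibres and
is a pointwise isomorphism on a nonempty open set. The form extends to a
holomorphic connection on $P_G=P\times^HG$. The geometry is \emph{flat} if this
connection is flat. A \emph{branched projective structure} is the case
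$G=\mathrm{PGL}(n+1,\mathbb C)$, $G/H=\mathbb{CP}^n$.

\begin{corollary}[{\cite[Corollary 6.3]{BD1}}]
Let $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item Suppose that $G$ has a holomorphic linear representation with discrete
kernel. Then every branched holomorphic Cartan geometry of type $G/H$ on $X$ is
flat, and if one exists then $G/H$ is compact.
\item If $X$ admits a branched projective structure, then $X$ is projective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By Theorem \ref{main}, the induced connection on the vector bundle
associated with the representation is flat. The representation is injective on
$\mathfrak g$, so the connection on $P_G$ is flat, and it trivializes $P_G$.
The reduction $P\subset P_G=X\times G$ is then a holomorphic map $X\to G/H$
that is a local biholomorphism on a nonempty open set. Its image is analytic by
Remmert's proper mapping theorem, and has interior points. So the map is
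surjective, and $G/H$ is compact.

(2) The adjoint representation of $\mathrm{PGL}(n+1,\mathbb C)$ is faithful, so
the proof of (1) gives a holomorphic surjection $X\to\mathbb{CP}^n$. Thus $X$
has $n$ algebraically independent meromorphic functions. By Moishezon's theorem
\cite{Mo}, a compact K\"ahler $n$-fold with this property is projective.
\end{proof}

\end{document}
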